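# The Oppenheim problem for a quadratic form and any number of linear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a nondegenerate real quadratic form and $L_1,\dots,L_k$ independent linear forms in $d\ge k+3$ variables. We give a necessary and sufficient condition for the values of $(Q,L_1,\dots,L_k)$ at primitive integer vectors to be dense in $\mathbb R^{1+k}$. The bound on $d$ is sharp, and the case $k=1$ proves a conjecture of Gorodnik. We also treat degenerate and inhomogeneous $Q$ and certain systems of several quadratic polynomials. For one quadratic polynomial we show that the number of solutions is asymptotically at least the expected volume.

## 1. Introduction

### Known results

Let $Q$ be a nondegenerate quadratic form on $\mathbb R^d$, let $L=(L_1,\dots,L_k)$ be linearly independent linear forms, and put $W=\ker L$. The following condition is necessary for $(Q,L)(\mathbb Z^d)$ to be dense in $\mathbb R^{1+k}$.

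> $(*)$ The real span of $Q$ and the products $L_iL_j$ contains no nonzero form with rational coefficients.

It is known to be sufficient in these cases:

- $k=0$, $d\ge3$, and $Q$ is indefinite (Margulis [M]).
- $k=1$, $d=3$, and $W$ is tangent to the cone $Q=0$ (Dani–Margulis [DM1]). Bandi and Ghosh [BG] treat an inhomogeneous version.
- $k=1$, $d\ge4$, and $Q|_W$ is indefinite (Gorodnik [G]).
- $k$ is arbitrary, $d\ge k+3$, and $Q|_W$ is nondegenerate and indefinite (Sargent [Sa, Theorem 1.3]).

Dani showed that density can fail for $k=1$, $d=3$ [D1], and obtained results for almost all $L$ in certain families [D2].

Gorodnik [G, §6] conjectured that for $k=1$, $d\ge4$ it suffices to assume $(*)$ and that $Q+\beta L^2$ is indefinite for every real $\beta$. The missing case is that of semidefinite $Q|_W$. He notes that his method handles $d=4$, but that his reduction to lower dimension fails. Sargent [Sa, §1.2] expected his own nondegeneracy assumption to be superfluous, and suggested $\operatorname{rank}Q|_W\ge3$ as a possible substitute.

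Concerning the number of solutions, for $k=0$ there are the lower bound of Dani–Margulis [DM2] and the asymptotic formula of Eskin–Margulis–Mozes [EMM]. For $k=1$, $d\ge5$, Han, Lim and Mallahi-Karai [HLM] prove an asymptotic formula when $Q|_W$ is nondegenerate, indefinite and not of signature $(2,2)$. They remark that their method does not appear to apply to degenerate $Q|_W$.

### New results

**Theorem 1.** *Let $Q$ be a nondegenerate quadratic form and $L_1,\dots,L_k$ linearly independent linear forms on $\mathbb R^d$, with $d\ge k+3$. The following are equivalent.*

1. *The set $(Q,L)(\mathbb Z^d)$ is dense in $\mathbb R^{1+k}$.*
2. *The values of $(Q,L)$ at primitive integer vectors are dense in $\mathbb R^{1+k}$.*
3. *Condition $(*)$ holds, and $Q(w)=0$ for some nonzero $w\in W$.*

*For every $k$, the equivalence fails when $d=k+2$.*

No assumption on the rank of $Q|_W$ is needed; $Q$ may even vanish on $W$. This settles the question raised by Sargent.

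Theorem 1 also **proves Gorodnik's conjecture**. Indeed, if $k=1$ and $Q|_W$ is definite, then $Q+\beta L^2$ is definite for suitable $\beta$. So the hypotheses of the conjecture imply (3).

Now let $Q$ be any real polynomial of degree at most 2. We allow the $L_i$ to be affine functions with independent linear parts, and $W$ is the common kernel of those linear parts. Write $\partial_v$ for the directional derivative, and set
$$B(v,w)=\partial_v\partial_wQ,\qquad r=\operatorname{rank}B|_W,\qquad m=\dim\{\partial_vQ: v\in W,\ B(v,W)=0\}.$$
Then $\dim\{\partial_wQ:w\in W\}=r+m$. Call $(Q,W)$ **admissible** if at least one of the following holds:

- **(P)** $m\ge1$ and $r+m\ge2$;
- **(I)** $B|_W$ is indefinite and $r\ge3$.

Call $(Q,L)$ **irrational** if no nonconstant polynomial $\alpha Q+p(L)$, with $\alpha\in\mathbb R$ and $p$ a real polynomial of degree at most 2, has rational coefficients.

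**Theorem 2.** *Let $(Q,W)$ be admissible. Then $(Q,L)(\mathbb Z^d)$ is dense in $\mathbb R^{1+k}$ if and only if $(Q,L)$ is irrational. If $Q$ is a quadratic form, the same holds for primitive vectors.*

Section 2 describes all non-admissible systems. Density is decided there by elementary arguments, except in one family, where the criterion is false.

Theorem 2 is the case $N=1$ of the next result.

**Theorem 3.** *Let $Q_1,\dots,Q_N$ be real polynomials of degree at most 2. Suppose that $W=W_1+\dots+W_N$, that each $(Q_i,W_i)$ is admissible, and that $\partial_wQ_j=0$ for $w\in W_i$, $i\ne j$. Then $(Q_1,\dots,Q_N,L)(\mathbb Z^d)$ is dense in $\mathbb R^{N+k}$ if and only if no nonconstant polynomial $\sum\alpha_iQ_i+p(L)$ with $\deg p\le2$ has rational coefficients. If the $Q_i$ are quadratic forms, the same holds for primitive vectors.*

Theorem 2 also has a quantitative form.

**Theorem 4.** *Let $(Q,W)$ be admissible and $(Q,L)$ irrational. Fix a norm on $\mathbb R^d$ and a nonempty bounded open set $A\subset\mathbb R^{1+k}$, and put*
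$$S_T=\{x\in\mathbb R^d:\|x\|<T,\ (Q,L)(x)\in A\}.$$
*Then*
$$\liminf_{T\to\infty}\frac{\#(S_T\cap\mathbb Z^d)}{\operatorname{vol}S_T}\ge1 .$$
*Moreover $\operatorname{vol}S_T\sim cV_T$ for some $c>0$, where*
$$V_T=\begin{cases}T^{d-k-1-r/2}&\text{if $B|_W$ is semidefinite (possibly zero)},\\ T^{d-k-2}\log T&\text{if $B|_W$ is indefinite and $r=2$},\\ T^{d-k-2}&\text{if $B|_W$ is indefinite and $r\ge3$}.\end{cases}$$

In the case left open by Gorodnik this gives $\gg T^{(d-2)/2}$ solutions. The constant 1 cannot be improved in general, by [EMM]. We do not prove a matching upper bound.

Admissibility and irrationality are invariant under rational affine changes of variables. So the assertions about $\mathbb Z^d$ also hold in every congruence class, with the corresponding density factor in Theorem 4.

### Method

As in earlier work, we follow Raghunathan's strategy and apply Ratner's theorem to a group $H$ preserving the system. The proofs in [G], [Sa] and [HLM] then classify the groups that can occur in the orbit closure. We avoid this classification.

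In §3 we show that the only obstruction to density is a rational $H$-invariant polynomial, of any degree. In §4 we show that such a polynomial of least degree has degree at most 2.

The description of the rational hull of $H$ by Galois conjugates is also used in [Sa]. Ratner's theorem was combined with invariant theory by Yukie [Y]. The use of Siegel transforms for lower bounds in §5 follows [DM2].

## 2. Normal form and non-admissible systems

Take $b=L(x)$ as part of a coordinate system, split off the radical of $B|_W$, and complete squares. This gives affine coordinates $(u,y,z,b)\in\mathbb R^r\times\mathbb R^m\times\mathbb R^n\times\mathbb R^k$ in which
$$Q=q(u)+\sum_{j=1}^m\lambda_j(b)y_j+p(b).\tag{1}$$
Here $q$ is a nondegenerate quadratic form, the $\lambda_j$ are linearly independent affine functions, and $\deg p\le 2$. The variables $z$ do not appear, and $r+m+n=d-k$.

A non-admissible system is of one of three kinds.

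**(a) $m=0$, and $q$ is definite or $r=0$.** Then $Q-p(L)$ does not change sign, so the values are never dense.

**(b) $r=0$ and $m=1$.** The map $(y,b)\mapsto(\lambda_1(b)y+p(b),b)$ is a homeomorphism of the dense open set $\{\lambda_1\neq0\}$. So the values are dense if and only if $(y,L)(\mathbb Z^d)$ is dense. By Kronecker's theorem, this holds exactly when the span of the linear parts of $y,L_1,\dots,L_k$ contains no nonzero rational linear form.

**(c) $m=0$ and $q$ has signature $(1,1)$.** Here irrationality is not sufficient, for any $k$. For $k=0$ there is the classical example $x_1^2-(3+2\sqrt2)x_2^2$.

For $k\ge1$ put $d=k+2$. Take a totally real field $K$ of degree $d$ whose Galois closure has group $S_d$, and identify its ring of integers with $\mathbb Z^d$. The embeddings of $K$ give independent linear forms $x_1,\dots,x_d$. Put
$$Q=x_1x_2+x_3^2+\dots+x_d^2,\qquad L=(x_3,\dots,x_d).$$
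The polynomial $(Q-\sum L_i^2)\prod L_i$ is the norm, so it takes integer values on $\mathbb Z^d$. Hence the values of $(Q,L)$ are not dense.

On the other hand, a rational form $\sum c_{ij}x_ix_j$ with $c_{ij}=c_{ji}$ satisfies $\sigma(c_{ij})=c_{\sigma(i)\sigma(j)}$ for $\sigma\in\operatorname{Aut}(\mathbb C)$. If it lies in the span of $Q$ and the $L_iL_j$, then $c_{11}=c_{13}=0$. Double transitivity then forces every $c_{ij}$ to vanish. So $(*)$ holds, and the last assertion of Theorem 1 follows.

## 3. A density criterion

View affine maps of determinant one as elements of $\mathrm{SL}_{d+1}$. Let $H$ be a group generated by one-parameter unipotent groups of real affine maps. Let $\mathbf F$ be the smallest algebraic $\mathbb Q$-subgroup of $\mathrm{SL}_{d+1}(\mathbb C)$ containing $H$. It consists of affine maps, and of linear maps if $H$ does. Put
$$F=\mathbf F(\mathbb R)^\circ,\qquad \Gamma=F\cap\mathrm{SL}_{d+1}(\mathbb Z).$$

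We use three published results.

- **Orbit closures** (Ratner [Ra], with Shah [Sh1, Proposition 3.2]). The group $\Gamma$ is a lattice in $F$, and $H\Gamma$ is dense in $F$. We write $\mu$ for the invariant probability measure on $F/\Gamma$.
- **Equidistribution** (Shah [Sh2, Corollary 1.3]). Suppose that $H$ is unipotent and $w\mapsto h_w$ is a Lie group isomorphism $\mathbb R^e\to H$. Then the points $h_w\Gamma$, for $w\in\prod[0,T_i]$, equidistribute with respect to $\mu$ as all $T_i\to\infty$.
- **Open orbits** (Rosenlicht [Ro]). If an algebraic group acts on $\mathbb C^d$ and every invariant rational function is constant, then it has a Zariski open orbit.

We also use the standard fact that an $\operatorname{Aut}(\mathbb C)$-stable linear subspace or subvariety is defined over $\mathbb Q$.

**Proposition 5.** *Suppose that every $H$-invariant polynomial with rational coefficients is constant.*

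*(a) For every continuous $H$-invariant map $\Phi$ on $\mathbb R^d$, the set $\Phi(\mathbb Z^d)$ is dense in $\Phi(\mathbb R^d)$. If $H$ is linear, primitive vectors suffice.*

*(b) For every nonnegative $f\in C_c(\mathbb R^d)$,*
$$\int_{F/\Gamma}\sum_{x\in\mathbb Z^d}f(gx)\,d\mu(g)\ge\int_{\mathbb R^d}f.$$

*Proof.* The Zariski closure of the group generated by all $\sigma(H)$, $\sigma\in\operatorname{Aut}(\mathbb C)$, is defined over $\mathbb Q$ and lies in $\mathbf F$. So it equals $\mathbf F$. Since unipotent elements generate a Zariski dense subgroup, $\mathbf F$ is connected and has no nontrivial characters.

The $\mathbf F$-invariant polynomials of bounded degree form an $\operatorname{Aut}(\mathbb C)$-stable space. It is spanned by rational polynomials, so it consists of constants. As there are no nontrivial characters, every polynomial preserved by $\mathbf F$ up to scalars is constant.

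This applies to the numerator and denominator of an invariant rational function in lowest terms. Hence $\mathbf F$ has a Zariski open orbit $O$. It would also apply to the equation of any hypersurface component of $\mathbb C^d\setminus O$, since the connected group $\mathbf F$ preserves each component. So the complement of $O$ has codimension at least 2.

It follows that $\Omega=O\cap\mathbb R^d$ is open, dense and connected. For $x\in\Omega$, the complexified tangent space of $Fx$ is the tangent space of $O$, so $Fx$ is open. Therefore **$F$ acts transitively on $\Omega$**.

(a) Choose $x_0\in\mathbb Z^d\cap\Omega$. Since the complement of $O$ has codimension at least 2, we may take $x_0$ primitive. Given $g\in F$, write $g=\lim h_j\gamma_j$ with $h_j\in H$ and $\gamma_j\in\Gamma$. Then
$$\Phi(\gamma_jx_0)=\Phi(h_j\gamma_jx_0)\to\Phi(gx_0).$$
The points $gx_0$ fill the dense set $\Omega$. The vectors $\gamma_jx_0$ are integral, and they are primitive if $H$ is linear.

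(b) Define an $F$-invariant Borel measure on $\Omega$ by
$$\nu(E)=\int\#\bigl(E\cap g(\mathbb Z^d\cap\Omega)\bigr)\,d\mu(g).$$
If $\nu$ is infinite on every nonempty open set, there is nothing to prove. Otherwise it is locally finite, by transitivity. By uniqueness of invariant measures on a homogeneous space, it is then $c$ times Lebesgue measure.

For fixed $g$, the number of points of $g(\mathbb Z^d\cap\Omega)$ in the ball of radius $R$ is asymptotic to the volume of the ball. This is because a proper algebraic subset contains only $O(R^{d-1})$ integer points of norm $O(R)$. Fatou's lemma now gives $c\ge1$. ∎

## 4. Rational invariants of least degree

### The key lemma

Let $Q$ be a complex polynomial of degree at most 2. Call a two-dimensional subspace $U\subset\mathbb C^d$ *parabolic for $Q$* if $B|_U$ is degenerate and $w\mapsto\partial_wQ$ is injective on $U$.

For such a plane, choose a basis $v_1,v_2$ with $B(v_1,U)=0$, and put
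$$\lambda=\partial_{v_1}Q,\qquad\rho=\partial_{v_2}Q,\qquad D_U=\lambda\partial_{v_2}-\rho\partial_{v_1}.$$
Then
$$D_UQ=0,\qquad D_U\lambda=0,\qquad D_U\rho=c\lambda,\quad\text{where }c=B(v_2,v_2).\tag{2}$$
The derivation $D_U$ maps affine functions into $\langle\lambda,\rho\rangle$, so $D_U^3$ kills them. Thus $D_U$ is locally nilpotent, and its flow is a unipotent group of affine maps. These maps are linear if $Q$ is a quadratic form.

We will use repeatedly that two linearly independent affine functions are coprime.

**Lemma 6.** *Let $U$ be parabolic for $Q$, and $U'$ parabolic for $Q'$. Suppose that polynomials $P,G,G'$ satisfy*
$$\partial_wP=G\,\partial_wQ\quad(w\in U),\qquad\partial_wP=G'\,\partial_wQ'\quad(w\in U').$$
*Then the derivation $D=D_{U'}$ attached to $(Q',U')$ kills $G$.*

*Proof.* Let $v_1,v_2,\lambda,\rho,c$ be the data attached to $(Q',U')$. Write $\ell_w=\partial_wQ$, and let $B$ be the bilinear form of $Q$.

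We have $DP=\lambda G'\rho-\rho G'\lambda=0$. Differentiating in an arbitrary direction $w$ gives
$$D(\partial_wP)=G'\bigl((\partial_w\rho)\lambda-(\partial_w\lambda)\rho\bigr).\tag{3}$$
Taking $w=v_1$ gives $D(G'\lambda)=0$, so $DG'=0$.

For a polynomial $f\neq0$, let $\delta(f)$ be the largest $j$ with $D^jf\ne0$. This is the degree in $t$ of $e^{tD}f$, so $\delta(f_1f_2)=\delta(f_1)+\delta(f_2)$.

Suppose that $g=DG\ne0$. For nonzero $w\in U$ we have $\delta(\partial_wP)=\delta(G)+\delta(\ell_w)\ge1$. By (3), $G'\ne0$ and the map $w\mapsto(\partial_w\lambda,\partial_w\rho)$ is an isomorphism $U\to\mathbb C^2$. Let $w_1,w_2\in U$ map to $(0,1)$ and $(1,0)$ respectively. Then
$$D(G\ell_{w_1})=G'\lambda,\qquad D(G\ell_{w_2})=-G'\rho.\tag{4}$$
The first equation gives $\delta(G\ell_{w_1})=1$. Hence $\delta(G)=1$, $D\ell_{w_1}=0$, and
$$g\,\ell_{w_1}=G'\lambda.\tag{5}$$

We claim that $G'$ is a constant multiple of $g$.

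- If $c=0$, the second equation of (4) gives in the same way $g\,\ell_{w_2}=-G'\rho$. Taking greatest common divisors of this equation and (5) proves the claim.
- If $c\neq0$, then $D^2(G\ell_{w_2})=-cG'\lambda$. So $\delta(G\ell_{w_2})=2$ and $\delta(\ell_{w_2})=1$. Thus $D\ell_{w_2}$ is a nonzero element of $\langle\lambda,\rho\rangle$ killed by $D$. By (2) it equals $c'\lambda$ with $c'\ne0$. Then $2c'g\lambda=D^2(G\ell_{w_2})=-cG'\lambda$, which proves the claim.

Now (5) gives $\ell_{w_1}=\beta\lambda$ with a constant $\beta\ne0$. Therefore
$$B(w_1,w_1)=\beta\,\partial_{w_1}\lambda=0,\qquad B(w_1,w_2)=\beta\,\partial_{w_2}\lambda=\beta.$$
So $B|_U$ has determinant $-\beta^2\neq0$. This contradicts the assumption that $U$ is parabolic. ∎

### The group

Let $(Q,W)$ be admissible, and write $\ell_w=\partial_wQ$. We choose one or two *base vectors* in $W$.

- If (P) holds, choose any $v$ with $B(v,W)=0$ and $\ell_v\ne0$.
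- Otherwise (I) holds. Choose $v,v'$ with $B(v,v)=B(v',v')=0$ and $B(v,v')\ne0$.

For a base vector $v$, put $v^\perp=\{w\in W:B(v,w)=0\}$. In both cases $\ell_v\neq0$ and $\dim\{\ell_w:w\in v^\perp\}\ge2$.

Let $\mathcal U(Q,W)$ be the set of planes $\langle v,w\rangle$, where $v$ is a base vector, $w\in v^\perp$ and $\ell_w\notin\mathbb R\ell_v$. These planes are parabolic, with real derivations $D_U=\ell_v\partial_w-\ell_w\partial_v$.

**Lemma 7.** *If a real polynomial $P$ is killed by all $D_U$, $U\in\mathcal U(Q,W)$, then there is a real polynomial $G$ with $\partial_wP=G\,\partial_wQ$ for all $w\in W$.*

*Proof.* Let $v$ be a base vector. The identity $\ell_v\partial_wP=\ell_w\partial_vP$ holds for $w$ outside a proper subspace of $v^\perp$. By linearity it holds on all of $v^\perp$. Some $\ell_w$ is coprime to $\ell_v$, so $\partial_vP=G_v\ell_v$ for a polynomial $G_v$. Then $\partial_wP=G_v\ell_w$ for all $w\in v^\perp$.

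In case (P), $v^\perp=W$ and we are done. In the other case, $v^\perp\cap v'^\perp$ has codimension 2 in $W$. Since $r\ge3$, it contains a vector $w$ with $\ell_w\ne0$, so $G_v=G_{v'}$. Finally, $W=v^\perp+v'^\perp$. ∎

In the setting of Theorem 3, let $H$ be generated by the flows of all $D_U$ with $U\in\mathcal U(Q_i,W_i)$, $1\le i\le N$. This group preserves $\Phi=(Q_1,\dots,Q_N,L)$.

**Proposition 8.** *Suppose that $H$ has a nonconstant invariant polynomial with rational coefficients, and let $P$ be one of least degree. Then $P=\sum\alpha_iQ_i+p(L)$ with $\alpha_i\in\mathbb R$ and $\deg p\le2$.*

*Proof.* By Lemma 7, $\partial_wP=G_i\,\partial_wQ_i$ for $w\in W_i$, where $\deg G_i<\deg P$. These identities extend linearly to $W_i\otimes\mathbb C$.

Let $\sigma\in\operatorname{Aut}(\mathbb C)$ and $U\in\mathcal U(Q_j,W_j)$. The plane $U^\sigma$ is parabolic for $Q_j^\sigma$, with derivation $D_U^\sigma$. Since $P^\sigma=P$,
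$$\partial_wP=G_j^\sigma\,\partial_wQ_j^\sigma\qquad(w\in U^\sigma).$$
Apply Lemma 6 to any plane of $\mathcal U(Q_i,W_i)$ and to $U^\sigma$. It gives $D_U^\sigma G_i=0$.

Consider the complex polynomials of degree less than $\deg P$ that are killed by all the $D_U^\sigma$. They form an $\operatorname{Aut}(\mathbb C)$-stable space, which is therefore spanned by rational $H$-invariants. By minimality of $\deg P$, it consists of constants. So each $G_i$ is a real constant $\alpha_i$.

Thus $P-\sum\alpha_iQ_i$ is constant along $W$, and equals $p(L)$ for some polynomial $p$.

Suppose that $\deg p\ge3$. Then $\deg P\geq 3$, and the top homogeneous part $P_{\rm top}$ of $P$ is constant along $W$. So $\{v:\partial_vP_{\rm top}=0\}$ is a proper rational subspace containing $W$. A nonzero rational linear form vanishing on this subspace is $H$-invariant. This contradicts minimality. ∎

### Proofs of Theorems 1–3

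*Theorems 2 and 3.* Suppose that a nonconstant polynomial $\sum\alpha_iQ_i+p(L)$ is rational. Then a nonconstant polynomial on $\mathbb R^{N+k}$ maps $\Phi(\mathbb Z^d)$ into $\mathbb Z$, so $\Phi(\mathbb Z^d)$ is not dense.

If there is no such polynomial, Propositions 8 and 5(a) show that $\Phi(\mathbb Z^d)$ is dense in $\Phi(\mathbb R^d)$. When the $Q_i$ are quadratic forms, $H$ is linear and primitive vectors suffice.

It remains to see that $\Phi(\mathbb R^d)$ is dense. For $x$ outside finitely many hyperplanes, each $Q_i$ maps $x+W_i$ onto $\mathbb R$. In case (I) this follows from indefiniteness. In case (P) it follows from $Q_i(x+tv)=Q_i(x)+t\,\partial_vQ_i(x)$, where $v$ is the base vector. Also $Q_i(x+w_1+\dots+w_N)=Q_i(x+w_i)$ for $w_j\in W_j$. So $\Phi(\mathbb R^d)$ contains $\mathbb R^N\times\{L(x)\}$ for a dense set of $x$. ∎

*Theorem 1.* Clearly (2) implies (1). Statement (1) implies (3), by §2(a) and the necessity of $(*)$.

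Assume (3). Since $Q$ is nondegenerate, $r+m=d-k\ge3$. If $m\ge1$, then (P) holds. If $m=0$, then $Q|_W$ is nondegenerate with a nontrivial zero, so (I) holds.

Suppose that $\alpha Q+p(L)$ is rational, with $\deg p\le 2$. Its quadratic part vanishes by $(*)$. The square of its linear part also vanishes by $(*)$. So $(Q,L)$ is irrational, and Theorem 2 gives (2). Sharpness was shown in §2(c). ∎

## 5. Counting: proof of Theorem 4

Write $\Phi=(Q,L)$, and use coordinates $(a,b)$ on its target.

For a nonnegative continuous function $\varphi$ of compact support, put $\varphi_\varepsilon=\max(\varphi-\varepsilon,0)$. By uniform continuity,
$$\varphi_\varepsilon(p')\le\varphi(p)\quad\text{whenever $p$ and $p'$ are sufficiently close.}\tag{6}$$
Throughout, $\eta$ denotes a nonnegative continuous function of compact support and integral 1 on the relevant Euclidean space.

### A lower bound in case (P)

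**Lemma 9.** *Let $(Q,L)$ be irrational and satisfy (P). Suppose that*
$$Q=\lambda(b)y+R(\xi,b),\qquad\lambda\not\equiv0,$$
*in volume-preserving affine coordinates $(y,\xi,b)\in\mathbb R\times\mathbb R^e\times\mathbb R^k$ with $b=L$. Let $\Delta_T$ be diagonal $e\times e$ matrices whose diagonal entries tend to $+\infty$. Let $\varphi_T\ge0$ be functions on $\{(a,b,\xi):\lambda(b)\ne0\}$ that converge locally uniformly to a continuous function $\varphi$. Then*
$$\liminf_{T\to\infty}\frac1{\det\Delta_T}\sum_{\substack{x\in\mathbb Z^d\\ \lambda(L(x))\neq0}}\varphi_T\bigl(\Phi(x),\Delta_T^{-1}\xi(x)\bigr)\ge\int\varphi\,\frac{da\,db\,d\xi}{|\lambda(b)|}.$$

*Proof.* By approximation from below, we may assume that $\varphi_T=\varphi$ and that $\varphi$ has compact support.

On $\{\lambda\ne0\}$ the functions $(\Phi,\xi)$ are coordinates, and Lebesgue measure is $da\,db\,d\xi/|\lambda|$. Take the coordinate vector of $y$ as base vector in §4. In these coordinates the derivations $D_U$ are $\lambda\partial_w$ with $w\in\mathbb R^e$. So $H=\{h_w:w\in\mathbb R^e\}$, where
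$$h_w:(a,b,\xi)\mapsto(a,b,\xi+\lambda(b)w).$$
By Proposition 8, Proposition 5 applies to $H$.

By Shah's theorem, sign changes and inclusion–exclusion, $h_w\Gamma$ equidistributes as $w$ ranges over the image under $\Delta_T$ of any fixed box. Hence every continuous $\psi\ge0$ on $\mathbb R^e\times F/\Gamma$ satisfies
$$\liminf_{T\to\infty}\frac1{\det\Delta_T}\int\psi(\Delta_T^{-1}w,h_w\Gamma)\,dw\ge\iint\psi\,d\omega\,d\mu.\tag{7}$$

Writing $\lambda=\lambda(L(x))$, put
$$f_\omega(x)=|\lambda|^e\,\varphi_\varepsilon(\Phi(x),-\lambda\omega)\,\eta(\xi(x)),\qquad\psi(\omega,g\Gamma)=\sum_{x\in\mathbb Z^d}f_\omega(gx).$$
The function $f_\omega(x)$ is continuous and compactly supported in $(\omega,x)$, so $\psi$ is continuous. By Proposition 5(b), the right side of (7) is at least
$$\iint f_\omega(x)\,dx\,d\omega=\int\varphi_\varepsilon\,\frac{da\,db\,d\xi}{|\lambda|}.$$

The substitution $\zeta=\xi(x)+\lambda w$ turns the integral on the left of (7) into
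$$\sum_x\int\varphi_\varepsilon\bigl(\Phi(x),\Delta_T^{-1}(\xi(x)-\zeta)\bigr)\eta(\zeta)\,d\zeta.$$
By (6), this is at most $\sum_x\varphi(\Phi(x),\Delta_T^{-1}\xi(x))$ for large $T$. Let $\varepsilon\to0$. ∎

### Reduction to four properties

In each case of Theorem 4 we construct an open subset $Z$ of a Euclidean space, with first coordinates $(a,b)$, and a measure $\kappa$ on $Z$ with positive continuous density. We also construct maps $\Psi_T=(\Phi,\dots)$ from open subsets of $\mathbb R^d$ to $Z$ with the following properties.

- **(C1)** $\Psi_T$ pushes Lebesgue measure forward to $V_T\kappa$.
- **(C2)** $\liminf V_T^{-1}\sum_{x\in\mathbb Z^d}\varphi(\Psi_Tx)\ge\int\varphi\,d\kappa$ for all nonnegative $\varphi\in C_c(Z)$. Undefined terms count as zero.
- **(C3)** There is a continuous map $X:Z\to\mathbb R^d$ such that $x/T-X(\Psi_Tx)\to0$, uniformly for $\Psi_Tx$ in compact sets. The map $X$ is homogeneous of degree one under a group of weighted coordinate dilations fixing $(a,b)$.
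- **(C4)** For every $\varepsilon>0$ there is a compact $C\subset Z$ with $\operatorname{vol}(S_T\setminus\Psi_T^{-1}C)\le\varepsilon V_T$ for large $T$.

These properties imply the theorem. By homogeneity, the open set $S=\{(a,b)\in A,\ \|X\|<1\}\subset Z$ is nonempty, and $\{\|X\|=1\}$ is $\kappa$-null.

If $\varphi\in C_c(S)$ and $0\le\varphi\le1$, then $\varphi\circ\Psi_T\le1_{S_T}$ for large $T$, by (C3). So (C1) and (C2) show that both $\operatorname{vol}(S_T)/V_T$ and $\#(S_T\cap\mathbb Z^d)/V_T$ have lower limit at least $\kappa(S)>0$.

By (C1), (C3) and (C4),
$$\limsup\operatorname{vol}(S_T)/V_T\le\varepsilon+\kappa(C\cap S).$$
Hence $\kappa(S)$ is finite and $\operatorname{vol}S_T\sim\kappa(S)V_T$, as required.

In each case below, (C1) is a direct change of variables. We describe $X$ in the linear parts of the coordinates used.

On $S_T$, all coordinates are $O(T)$ and $\Phi=O(1)$. For (C4) we use the following estimate. For fixed $c\ne0$, uniformly in $a\in\mathbb R$, $\lambda\ne0$ and $T\geq1$,
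$$\operatorname{area}\{(u,y)\in\mathbb R^2:\ y=O(T),\ cu^2+\lambda y=a+O(1)\}\ll(T/|\lambda|)^{1/2}.\tag{8}$$
Indeed, $u$ lies in a set of measure $\ll(1+T|\lambda|)^{1/2}$. For each $u$, the variable $y$ lies in an interval of length $\ll\min(T,1/|\lambda|)$.

### Case 1: $B|_W$ is semidefinite

Here (P) holds. Use (1) with $q$ diagonal, and rescale $y_1$ so that the coordinates preserve volume. Put
$$\lambda=\lambda_1,\qquad y'=(y_2,\dots,y_m,z),\qquad\Lambda(b,y')=\sum_{j\ge2}\lambda_j(b)y_j.$$
Define
$$\Psi_T=(\Phi,\ u/\sqrt T,\ y'/T),\qquad Z=\{(a,b,\bar u,\bar y'):\lambda(b)\ne0\},$$
and let $\kappa$ have density $1/|\lambda|$.

Property (C2) is Lemma 9. For (C3), take $X$ with coordinates
$$u=0,\quad b=0,\quad y'=\bar y',\quad y_1=-\frac{q(\bar u)+\Lambda(b,\bar y')}{\lambda(b)}.\tag{9}$$

For (C4), note that $u=O(\sqrt T)$ on $S_T$, because $q$ is definite. So $\Psi_T(S_T\cap\{|\lambda|\ge\varepsilon\})$ lies in a compact subset of $Z$ independent of $T$.

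Consider the slice of $S_T$ with $b$ fixed. If $r\ge1$, then (8) applied to $(u_1,y_1)$ bounds its volume by $O(V_T|\lambda_1|^{-1/2})$. If $r=0$, then $m\ge2$, and its volume is
$$\ll V_T/\max(|\lambda_1|,|\lambda_2|)\le V_T|\lambda_1\lambda_2|^{-1/2}.$$
Both bounds are locally integrable in $b$, since the $\lambda_j$ are linearly independent affine functions. So the part of $S_T$ with $|\lambda|<\varepsilon$ has volume $o(1)V_T$ as $\varepsilon\to0$, uniformly in $T$.

### Case 2: $B|_W$ is indefinite and $r=2$

Again (P) holds. Keep the notation of Case 1, now with $q=u_1u_2$. Here $V_T=T^{m+n}\log T$. Define
$$\Psi_T=\Bigl(\Phi,\ \frac{\log|u_1|}{\log T},\ \frac{u_1u_2}T,\ \frac{y'}T\Bigr),\qquad Z=\{(a,b,\theta,\tau,\bar y'):\lambda(b)\ne0,\ 0<\theta<1\},$$
and let $\kappa$ have density $2/|\lambda|$. Property (C3) holds with $X$ given by (9), with $\tau$ in place of $q(\bar u)$.

For (C2), fix $\theta\in(0,1)$ and put
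$$\psi_{T,\theta}(x)=\varphi_\varepsilon(\Phi(x),\theta,u_1u_2/T,y'/T)\ \eta(\log|u_1|-\theta\log T).$$
Apply Lemma 9 with the scales $T^\theta$, $T^{1-\theta}$, $T$ for $u_1$, $u_2$, $y'$. This gives
$$\liminf T^{-m-n}\sum_x\psi_{T,\theta}(x)\ge\int\varphi_\varepsilon(a,b,\theta,\tau,\bar y')\,\frac{2\,da\,db\,d\tau\,d\bar y'}{|\lambda|}.$$
By (6), $\int_0^1\psi_{T,\theta}(x)\,d\theta\le\varphi(\Psi_Tx)/\log T$ for all $x$ once $T$ is large. Apply Fatou's lemma in $\theta$ and let $\varepsilon\to0$ to obtain (C2).

For (C4), note that $u_1u_2=O(T)$ on $S_T$. So the part with $|\lambda|\ge\varepsilon$ and $T^\varepsilon\le|u_1|\le T^{1-\varepsilon}$ maps into a fixed compact set.

When the other coordinates are fixed, $u_2$ lies in an interval of length $\ll\min(T,1/|u_1|)$. This gives two bounds:

- the part with $|\lambda|<\varepsilon$ has volume $\ll\varepsilon V_T$;
- the part with $1\le|u_1|\le T^\varepsilon$ or $|u_1|\ge T^{1-\varepsilon}$ has volume $\ll T^{m+n}(1+\varepsilon\log T)$.

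In the remaining part, $|\lambda|\ge\varepsilon$ and $|u_1|\le1$. There $y_1$ lies in an interval of length $O(1/\varepsilon)$ once the other coordinates are fixed, so the volume is $\ll T^{m+n}/\varepsilon$. These three bounds prove (C4).

### Case 3: $B|_W$ is indefinite and $r\ge3$

We reduce to Lemma 9 by adjoining one more affine function to $L$ and averaging over its choice.

In (1), write $q=st+q_1$ with $q_1\neq0$ diagonal. Collect the variables of $q_1$ together with $y$ and $z$ into $\xi\in\mathbb R^e$, where $e=d-k-2$. After rescaling a variable of $q_1$, we have volume-preserving coordinates with
$$Q=st+R(\xi,b).$$
The part of $R$ of degree two in $\xi$ is $q_1(\xi)$. Define
$$\Psi_T=(\Phi,\ s/T,\ -\xi/s),\qquad Z=\{(a,b,\tau,\omega):\tau\ne0\},$$
and let $\kappa$ have density $|\tau|^{e-1}$. Property (C3) holds with $X=\tau\cdot(1,-q_1(\omega),-\omega,0)$ in the coordinates $(s,t,\xi,b)$.

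For (C4), the part of $S_T$ with $|s|\ge\varepsilon T$ maps into a fixed compact set. Apply (8) to a variable of $q_1$ and to $t$. The rest of $S_T$ then has volume
$$\ll T^{e-1}\int_{|s|<\varepsilon T}(T/|s|)^{1/2}\,ds\ll\sqrt\varepsilon\,T^e.$$

It remains to prove (C2). For $w\in\mathbb R^e$ put
$$t_w=t-\partial_wR-s\,q_1(w),\qquad\xi_w=\xi+sw.$$
Then $(s,t_w,\xi_w,b)$ are volume-preserving affine coordinates, and
$$Q=t_w\,s+R(\xi_w,b).$$
Since $q_1\neq0$, the enlarged system $(Q,(L,t_w))$ satisfies (P). It has the shape required in Lemma 9, with $y=s$ and $\lambda=t_w$.

*The enlarged system is irrational for almost every $w$.* Let $W_w\subset W$ be the hyperplane on which the linear part of $t_w$ vanishes. Suppose that one nonconstant rational polynomial $P$ violates irrationality for both $w$ and $w'$, and that $W_w\ne W_{w'}$. Then $P-\alpha Q$ is constant along $W_w$ and $P-\alpha'Q$ is constant along $W_{w'}$, for some $\alpha,\alpha'$.

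Since $r\ge3$, the intersection $W_w\cap W_{w'}$ contains a vector $v$ with $\partial_vQ\neq0$. Hence $\alpha=\alpha'$, and $P-\alpha Q$ is constant along $W$. This contradicts the irrationality of $(Q,L)$.

There are countably many rational polynomials, so the exceptional $w$ give only countably many hyperplanes $W_w$. The hyperplane $W_w$ determines the linear form $\partial_wq_1$. Since $q_1\ne0$, each hyperplane arises only for a null set of $w$. This proves the claim.

Now put
$$\psi_{T,w}(x)=|s/T|^e\,\varphi_\varepsilon(\Phi(x),s/T,w)\,\eta(\xi_w/\sqrt T).$$
In the variables $a$, $b$, $t_w$ and $\zeta=\xi_w/\sqrt T$, we have
$$\frac sT=\frac{a-R(\sqrt T\zeta,b)}{T\,t_w}\longrightarrow\tau:=-\frac{q_1(\zeta)}{t_w},$$
locally uniformly on $\{t_w\ne0\}$. When $q_1(\zeta)\ne0$, the substitution $t_w\mapsto\tau$ takes $dt_w/|t_w|$ to $d\tau/|\tau|$. So Lemma 9 gives, for almost every $w$,
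$$\liminf T^{-e/2}\sum_x\psi_{T,w}(x)\ge\int\varphi_\varepsilon(a,b,\tau,w)\,|\tau|^{e-1}\,da\,db\,d\tau.$$

On the other hand, $|s|\gg T$ wherever $\psi_{T,w}\ne0$. So by (6), for large $T$,
$$\int\psi_{T,w}(x)\,dw=T^{-e/2}\int\varphi_\varepsilon\Bigl(\Phi(x),\frac sT,-\frac\xi s+\frac{\sqrt T}s\zeta\Bigr)\eta(\zeta)\,d\zeta\le T^{-e/2}\varphi(\Psi_Tx).$$
Sum over $x\in\mathbb Z^d$, apply Fatou's lemma in $w$, and let $\varepsilon\to0$. This proves (C2) and completes the proof of Theorem 4. ∎
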